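\documentclass[letterpaper]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{mathptmx}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\define}[1]{\textbf{#1}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\abs}[1]{\vert#1\vert}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Sp}{\mathrm{S}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\girth}{girth}
\DeclareMathOperator{\Fill}{Fill}
\DeclareMathOperator{\Out}{Out}

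\begin{document}

\title{Rank in hyperbolic extensions over subgroups of large rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Restrict a hyperbolic extension with torsion-free kernel and the Scott--Swarup property to a subgroup of the quotient that has no short conjugacy classes. Dowdall and Taylor proved that rank is then additive and that minimal generating sets are standard up to Nielsen equivalence. Their meaning of ``short'' depends in an unspecified way on the rank $r$ of the subgroup. We remove the dependence on $r$ when the quotient is virtually free, and reduce it to $O(\log r)$ in general.
\end{abstract}

\section{Introduction}

The \define{rank} of a group is the least number of elements that generate it. The rank of an extension is at most the rank of the kernel plus the rank of the quotient, and it is usually hard to decide whether equality holds. In this paper we prove equality for families of hyperbolic extensions in which the rank of the quotient is unbounded.

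Consider an exact sequence $1\to H\to G\to\Gamma\to1$ of infinite hyperbolic groups. It has the \define{Scott--Swarup property} if all finitely generated subgroups of infinite index in $H$ are quasiconvex in $G$. For $\Delta\le\Gamma$, let $G_\Delta$ be the preimage of $\Delta$ in $G$. Fix a finite generating set of $\Gamma$, write $\ell_\Gamma$ for conjugacy length, and let $\girth(\Delta)$ be the least value of $\ell_\Gamma$ on $\Delta\setminus\{1\}$.

\begin{theorem}\label{th:main}
Suppose that the exact sequence $1\to H\to G\to\Gamma\to1$ of infinite hyperbolic groups has the Scott--Swarup property and that $H$ is torsion-free. There is a constant $N$ such that, if $\Delta\le\Gamma$ is finitely generated and either
\begin{enumerate}
\item[(i)] $\Gamma$ is virtually free and $\girth(\Delta)\ge N$, or
\item[(ii)] $\girth(\Delta)\ge N\log(1+\rank(\Delta))$,
\end{enumerate}
then
\[\rank(G_\Delta)=\rank(H)+\rank(\Delta).\]
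Furthermore, Nielsen moves take any generating tuple of $G_\Delta$ of this length to one whose first $\rank(H)$ entries generate $H$.
\end{theorem}

The closest earlier result is the theorem of Dowdall and Taylor \cite[Theorem 1.1]{DT}, which has the same conclusion under the hypothesis $\girth(\Delta)\ge N(r)$, where $r=\rank(\Delta)$. Their function $N(r)$ comes from the Nielsen methods of Kapovich and Weidmann \cite{KW2} together with a finiteness argument, and no bound on its growth is given. Their theorem extends one of Souto \cite{Sou} on fibered $3$--manifolds, which Biringer and Souto \cite{BS} made uniform in the monodromy. In those two papers $\Delta$ is cyclic.

Part (i) places no restriction on the rank of $\Delta$. In particular it reaches subgroups of finite index, whose girth is at most logarithmic in their rank when $\Gamma$ is nonelementary.

\begin{corollary}\label{cor:virtual}
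In the setting of Theorem~\ref{th:main}, suppose that $\Gamma$ is virtually free. Then $\Gamma$ has a finite index subgroup $\Gamma_0$ such that the conclusions of the theorem hold for every finitely generated $\Delta\le\Gamma_0$. If such a $\Delta$ has finite index, then
\[\rank(G_\Delta)=\rank(H)+1-[\Gamma:\Delta]\,\chi(\Gamma).\]
\end{corollary}

\begin{proof}
By residual finiteness, some normal subgroup $\Gamma_0$ of finite index is free and contains no nontrivial element of wordlength less than $N$. Apply (i) and the Schreier index formula.
\end{proof}

The Scott--Swarup property holds for hyperbolic extensions of closed surface groups, and for hyperbolic extensions of $F_n$ by convex cocompact subgroups of $\Out(F_n)$; see \cite[Corollary 1.2]{DT} and the references there. We do not know whether the logarithm in (ii) can be removed when $\Gamma$ is not virtually free.

Theorem~\ref{th:main} is a consequence of the following statement, which applies to tuples that need not be minimal and need not generate $G_\Delta$.

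\begin{theorem}\label{th:tuples}
For a sequence as in Theorem~\ref{th:main} and each $k\ge0$ there is a constant $N$ with the following property. Let $\Delta$ satisfy (i) or (ii), and let $L$ be a tuple in $G$ of length $m\le\rank(\Delta)+k$ whose projection generates $\Delta$. If $L$ is not a basis of a free group, then it is Nielsen equivalent to a tuple in which either some entry is trivial, or at most $m-\rank(\Delta)$ of the entries generate a finite index subgroup of $H$.
\end{theorem}

\noindent\textbf{Method and sources.}
View $L$ as a homomorphism from a free group $F$ to $G$. We pass in small steps from an action of $F$ on a tree towards its action on $G$, through uniformly hyperbolic spaces. This is a coarse analogue of Stallings folding. Along the way we track an inequality saying that null-homologous cycles bound surfaces of small genus. A single step can only weaken this inequality by a bounded factor, and our main technical result, Proposition~\ref{prop:improve}, shows that the inequality improves itself. It therefore still holds when a short loop first appears, and it forces that loop to be part of a basis of $F$.

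The final induction on short subtuples follows Souto \cite{Sou} and Dowdall--Taylor \cite{DT}. The estimates on polygons and surfaces in Lemmas~\ref{lem:polygon} and~\ref{lem:surface} are versions of ideas of Olshanskii \cite{Ol1,Ol2}. Free factors are recognized using finite modules and Dicks--Dunwoody theory, in the spirit of Garrido and Jaikin-Zapirain \cite{GJ}. We also need to know that $\Delta$ is free in case (ii). Freeness under a logarithmic hypothesis was asserted by Gromov \cite[5.3.A]{Gro}, and versions with larger thresholds appear in \cite{KW1,Arz,AD}. We derive what we need in the course of the proof; the point of (ii) is its conclusion about $G_\Delta$.

\section{Setup}\label{sec:setup}

Graphs have edges of length $1$, and a point of a graph means a vertex. We write $(x|y)_o$ for the Gromov product. For an integer $\delta\ge1$, a connected graph is \define{$\delta$--hyperbolic} if each side of a geodesic triangle lies within $\delta$ of the other two and $(x|z)_o\ge\min\{(x|y)_o,(y|z)_o\}-\delta$ for all points. Two geodesics \define{$M$--overlap} if each has a subsegment of length $M$ lying within $2\delta$ of the other. Besides the Morse lemma and the linear isoperimetric inequality, we use three standard facts; see \cite[III.H]{BH}.
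\begin{itemize}
\item[(H1)] If $[x,y]$ and $[x',y']$ do not $M$--overlap, then $(y|y')_x\le M+2d(x,x')+10\delta$.
\item[(H2)] Suppose that $(x_{i-1}|x_{i+1})_{x_i}\le\pi_i$ and that the numbers $s_i=d(x_i,x_{i+1})-\pi_i-\pi_{i+1}-2\delta$ are positive. Then $d(x_0,x_n)\ge s_0+\dots+s_{n-1}$.
\item[(H3)] There is $\alpha=\alpha(\delta)>0$ such that $e^{-\alpha(x_0|x_n)_o}\le2\sum_{i<n}e^{-\alpha(x_i|x_{i+1})_o}$ for all $n\ge1$ and all points $o,x_0,\dots,x_n$.
\end{itemize}

\begin{lemma}\label{lem:polygon}
Let each side of a geodesic $n$--gon in a $\delta$--hyperbolic graph be labeled good or bad, and suppose that no two good sides $M$--overlap. Then the total lengths of the two kinds satisfy
\[\mathrm{good}\le2\cdot\mathrm{bad}+1000M'n,\qquad\text{where }M'=M+10\delta.\]
\end{lemma}

\begin{proof}
Take a counterexample with $n$ least, and then with least perimeter. Call a side long if it is good and longer than $150M'$. Of any two adjacent sides at least one is long, since otherwise replacing both by one bad side gives a smaller counterexample. If the Gromov product at a corner between a good side and a bad side were at least $4\delta$, then sliding the corner a distance $4\delta$ along the good side would shorten the bad side by at least $2\delta$. This again gives a smaller counterexample. With (H1), it follows that the product at every corner is at most $M'$.

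Now delete the initial corner of each side of length at most $10M'$. Such a side lies between two long sides, so by (H1) the new product at its terminal corner is at most $22M'$. The other products are at most $2M'$. All remaining sides are longer than $10M'$, and those coming from long sides are longer than $140M'$. By (H2) the polygon cannot close up.
\end{proof}

\begin{lemma}\label{lem:graph}
Let $c>0$. A finite graph with $m\ge1$ vertices and at least $(1+c)m$ edges has a connected subgraph obtained from a graph with all valences at least $3$ by subdividing each edge into at most $1+1/c$ edges. In particular it has an embedded cycle of length at most $C(c)\log(1+m)$.
\end{lemma}

\begin{proof}
Take a minimal nonempty subgraph satisfying the same inequality. It is connected, is not a circle, and has no vertex of valence at most $1$. It has no run of $j\ge1/c$ vertices of valence $2$, since removing these removes only $j+1\le(1+c)j$ edges. The last assertion follows from the exponential growth of its universal cover.
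\end{proof}

For the rest of this section and the next, fix a finitely generated free group $F$ and a \define{free factor system} $\cV$, that is, a possibly empty list of nontrivial subgroups $V_i$ with $F=V_1*\dots*V_s*F'$. An element is \define{elliptic} if it is trivial or conjugate into some $V_i$. Fix also an action of $F$ on a tree $T$ whose kernel $K$ contains every $V_i$, and such that $F/K$ acts freely. We allow $T$ to be a point, in which case $K=F$.

A \define{coned graph} is a connected $F$--graph $Z$ whose vertex set consists of $\cC=\bigsqcup_iF/V_i$ and finitely many free orbits. The elements of $\cC$ are the \define{cone points}. A nontrivial elliptic element fixes exactly one of them. The \define{systole} of $Z$ is the least of the distances between distinct cone points and the numbers $d(z,gz)$ with $g$ not elliptic.

\begin{definition}\label{def:good}
A coned graph $Z$ is a \define{$(\delta,D,k)$--graph} if the following hold.
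\begin{enumerate}
\item $Z$ is $\delta$--hyperbolic and its systole is at least $D$.
\item If $v\ne1$ fixes a cone point $c$, then $d(z,vz)\ge2d(z,c)-\delta$ for all $z$.
\item There is an equivariant $\delta$--Lipschitz map $p\colon Z\to T$, and every element of $F\setminus K$ moves every point of $T$ by at least $D$.
\item Consider those $g\in K$ for which some $z$ is joined to $gz$ by a path that avoids $\cC$ and has length at most $D\log(1+\rank F)$. They span a subspace of $H_1(F;\FF)$ of dimension at most $k$.
\end{enumerate}
\end{definition}

In such a graph:
\begin{equation}\label{eq:short}
\text{if $g\ne1$ and $d(z,gz)<D$, then $g$ fixes a cone point within $\tfrac12(d(z,gz)+\delta)$ of $z$.}
\end{equation}

Let $C_*$ be the chain complex, with coefficients in $\FF$, of the full simplex on the vertices of a coned graph. Thus $C_1$ and $C_2$ are spanned by \define{segments} $\{x,y\}$ and \define{triangles} $\{x,y,z\}$ of arbitrary size; degenerate simplices are zero. For $P\le F$, let $C_*(P)$ be the complex of $P$--coinvariants, which has the $P$--orbits of simplices as a basis. For $u\in C_1(P)$, let $\norm{u}$ be the number of its segments and $\abs{u}$ the sum of their lengths. If $u$ is a boundary, let $\Fill(u)$ be the least number of triangles in a chain that it bounds. This plays the role of genus.

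\begin{definition}
A coned graph satisfies $\Sp(\epsilon,A)$ if, for every $P\le K$ and every boundary $u\in C_1(P)$,
\[\Fill(u)\le\epsilon\abs{u}+A\norm{u}.\]
\end{definition}

\begin{lemma}\label{lem:chains}
Let $Z$ and $Z'$ be coned graphs.
\begin{enumerate}
\item[(a)] If $Z$ has systole at least $D$, then every cycle $u\in C_1(P)$ is homologous to a cycle $u'$ whose segments all have length at least $D$, with $\abs{u'}\le\abs{u}$ and $\Fill(u+u')\le\norm{u}-\norm{u'}$.
\item[(b)] If $Z$ satisfies $\Sp(\epsilon,A)$ and there is an equivariant $C$--Lipschitz map $\psi\colon Z'\to Z$, then $Z'$ satisfies $\Sp(C\epsilon,A+2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If a segment $\{x,y\}$ of $u$ has its ends in different $P$--orbits, then another segment of $u$ can be written as $\{y,z\}$, and we add $\partial\{x,y,z\}$. If $\{x,gx\}$ is a segment shorter than $D$ with $g\in P$, then $g$ fixes a cone point $c$, and we add $\partial\{c,x,gx\}=\{x,gx\}$. Each move uses one triangle, decreases $\norm{u}$ and does not increase $\abs{u}$.

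(b) For any equivariant self-map $\theta$ of the vertices and any cycle $u$, the prisms $\{x,y,\theta y\}+\{x,\theta x,\theta y\}$ show that
\begin{equation}\label{eq:prism}
\Fill(u+\theta u)\le2\norm{u}.
\end{equation}
Choose any equivariant map $\chi$ from the vertices of $Z$ to those of $Z'$. Fill $\psi u$ in $Z$, apply $\chi$, and use \eqref{eq:prism} with $\theta=\chi\psi$.
\end{proof}

\section{Filling cycles}\label{sec:fill}

Throughout this section $Z$ is a $(\delta,D,k)$--graph. No constant will depend on $F$.

A \define{geodesic cycle} over $P\le F$ is a finite list $w=(\gamma_1,\dots,\gamma_n)$ of geodesics whose pairs of endpoints sum to a cycle of $C_1(P)$, also denoted $w$. For a list we let $\norm{w}=n$ and let $\abs{w}$ be the total length. A sublist $w'$ is \define{separated} if $d(\gamma_i,h\gamma_j)>2\delta$ for all $\gamma_i,\gamma_j$ in $w'$ and $h\in P$, except when $i=j$ and $h=1$. Our first lemma is a substitute for the Gauss--Bonnet theorem.

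\begin{lemma}\label{lem:surface}
There is $C_1=C_1(\delta)\ge1$ such that the following hold whenever $D\ge C_1$ and $w$ is a geodesic cycle over $P$ that is a boundary.
\begin{enumerate}
\item[(a)] Every separated sublist $w'$ satisfies $\abs{w'}\le C_1(\abs{w}-\abs{w'}+\norm{w}+\Fill(w))$.
\item[(b)] The sum $w^\circ\in C_1(P)$ of the edges of the $\gamma_i$ bounds a chain of at most $C_1(\abs{w}+\Fill(w))$ triangles, each of diameter at most $C_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Discard any $\gamma_i$ of length zero. A \emph{diagram} is a finite collection of polygons, by which we mean closed paths in $Z$ divided into sides. The sides are of two kinds. The \emph{free} sides are $P$--translates of the pieces of some subdivision of the $\gamma_i$, each piece being used once. The other sides are \emph{paired}, and each pair comes with an element of $P$ carrying one path to the other or to its reverse. Filling the polygons with discs and gluing paired sides gives a compact surface $\Sigma$ with a cell structure.

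An interior vertex of $\Sigma$ is \emph{regular} if the product of the gluing elements around it is trivial. A boundary vertex is regular if it joins two consecutive pieces of one $\gamma_i$ at their common point and the corresponding product, including the two elements that translate these pieces, is trivial. All other vertices are \emph{singular}. Let $\kappa$ be the number of singular vertices plus $\dim H_1(\Sigma;\FF)$.

Take the triangles of a least filling of $w$, and one bigon for each $\gamma_i$ having $\gamma_i$ as a free side. The remaining sides can be paired by $P$ and realized by geodesics. This gives a diagram with $\kappa\le\kappa_0:=6(\Fill(w)+\norm{w})$. Among all diagrams with $\kappa\le\kappa_0$, choose one that minimizes the total length of the paired sides, and then the number of sides.

In this diagram the paired sides are geodesic and no component of $\Sigma$ is closed. Each component has only one polygon, since otherwise we could translate one polygon and merge it with another along a paired side. Every regular vertex has valence at least $3$: at a regular vertex of valence $1$ two sides cancel, and one of valence $2$ can be erased. Euler's formula now shows that there are at most $6\kappa_0$ sides.

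We claim that a paired side $a$ does not $100\delta$--overlap another side $b$ of its polygon. Suppose it does. Since cone points are far apart, there is $x\in a$ within $2\delta$ of some $x'\in b$ and at distance at least $10\delta$ from $\cC$ and from the ends of $a$. Let $a_1,a_2$ be the subsegments of $a$ of length $3\delta$ on either side of $x$. Cutting the polygon along $[x,x']$ puts $a_1$ and $a_2$ in different polygons. If $x'$ is not on the partner of $a_1a_2$, then one of $a_1,a_2$ now lies in a different polygon from its partner. Merging along it gives a shorter diagram with the same $\kappa$, which is impossible.

So $b=ga$ is the partner of $a$ and $d(x,gx)\le5\delta$. By \eqref{eq:short} we have $g=1$. The polygon therefore reads $aq\bar aq'$ or $aqaq'$. Replace it by the two polygons $q,q'$ in the first case and by $q\bar q'$ in the second. This compresses $\Sigma$ along a simple closed curve and does not change the products at the vertices. Hence it shortens the diagram without increasing $\kappa$, and the claim follows.

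Label as good the paired sides and the pieces of $w'$. No two good sides of a polygon $100\delta$--overlap. By Lemma~\ref{lem:polygon}, their total length is at most $2(\abs{w}-\abs{w'})+C(\delta)\kappa_0$, which proves (a). Taking $w'$ empty bounds the total perimeter by a multiple of $\abs{w}+\Fill(w)$. The polygons sum to $w^\circ$ in $C_1(P)$, so the linear isoperimetric inequality gives (b).
\end{proof}

A nonempty geodesic cycle $w$ is \define{$\epsilon$--taut} if it has a separated sublist $w'$ with $\abs{w}-\abs{w'}+\norm{w}\le\epsilon\abs{w}$. It is \define{local} if there is a ball $B\subset T$, disjoint from its translates by $F\setminus K$, such that each geodesic of $w$ projects into some translate of $B$. The next lemma passes from subgroups of $K$ to subgroups of $F$. It is the main place where we need $T$ to be a tree.

\begin{lemma}\label{lem:taut}
There is $\epsilon=\epsilon(\delta)\in(0,1/(2C_1)]$ such that, if $D\ge1/\epsilon$ and $Z$ satisfies $\Sp(\epsilon,4)$, then no local $\epsilon$--taut cycle over any $P\le F$ is a boundary.
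\end{lemma}

\begin{proof}
Suppose $w$ is such a boundary. We write $C$ for constants depending only on $\delta$. Collapse each translate of $B$ to a point. The action of $F/K$ on the resulting tree, still called $T$, is free, and $p$ is now constant on each geodesic of $w$.

Let $E_{ij}$ be the $P$--coinvariants of $C_i\otimes C_j(T)$, where $C_*(T)$ is the simplicial chain complex of $T$ over $\FF$. Denote the two boundary maps by $\partial$ and $\partial_T$. Each of $E_{*0}$ and $E_{*1}$ is a direct sum of copies of $C_*(P\cap K)$. Lift $w$ and $w^\circ$ to $\tilde w,\tilde w^\circ\in E_{10}$ by sending each of their segments $\{x,y\}$ to $\{x,y\}\otimes p(x)$. These lifts are homologous $\partial$--cycles.

Take the filling of $w^\circ$ from Lemma~\ref{lem:surface}(b), and lift it to $\tilde\sigma\in E_{20}$ by tensoring each triangle with the image under $p$ of one of its vertices. Among the terms of $\partial\tilde\sigma+\tilde w^\circ$, each $P$--orbit of segments occurs an even number of times. Pairing the occurrences expresses this chain as a sum of terms $\{x,y\}\otimes(v+v')$ with $d(x,y)\le C$ and $d(v,v')\le C$. Joining $v$ to $v'$ in $T$ gives $\eta\in E_{11}$ with
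\[\partial_T\eta=\partial\tilde\sigma+\tilde w^\circ,\qquad\abs{\eta}\le C(\abs{w}+\Fill(w)).\]
It follows that $\partial_T\partial\eta=0$. Vertex stabilizers of $Z$ act trivially on $T$, so $\partial_T\colon E_{01}\to E_{00}$ is a direct sum of copies of the injection $C_1(T)\to C_0(T)$. Hence $\partial\eta=0$.

By Lemma~\ref{lem:chains}(a), $\eta$ is homologous to a cycle $\eta'$ with $\abs{\eta'}\le\abs{\eta}$ and $\norm{\eta'}\le\epsilon\abs{\eta}$. The chain $\tilde w+\partial_T\eta'$ is a boundary in $E_{*0}$, and we fill it using $\Sp(\epsilon,4)$ in each summand. Forgetting the $T$--coordinate sends this chain to $w$. Therefore
\[\Fill(w)\le\epsilon(\abs{w}+2\abs{\eta})+4(\norm{w}+2\epsilon\abs{\eta})\le C\epsilon(\abs{w}+\Fill(w)).\]
For small $\epsilon$ this gives $\Fill(w)\le C\epsilon\abs{w}$. Lemma~\ref{lem:surface}(a) then yields $(1-\epsilon)\abs{w}\le C\epsilon\abs{w}$, which is false for small $\epsilon$.
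\end{proof}

From now on $\epsilon$ denotes this constant.

\begin{lemma}\label{lem:notree}
Given $\delta,k,\mu$, the following holds for all sufficiently large $D$. If $Z$ satisfies $\Sp(\epsilon,4)$, then there is no $(\mu,\mu)$--quasi-isometric embedding of the $3$--regular tree into $Z$ whose image projects to a set of diameter at most $\mu$ in $T$.
\end{lemma}

\begin{proof}
Suppose $\Omega\subset Z$ is such an image. Put
\[J=\lceil21/\epsilon\rceil,\qquad\nu=3^{2J+1},\qquad M=2+8\nu^2(2k+2).\]
Following $M$ diverging rays in the tree and using the Morse lemma, we find an integer $\lambda=\lambda(\delta,\mu,M)$ with this property: for all $\tau\ge\lambda$ and $x\in\Omega$ there are $y_1,\dots,y_M\in\Omega$ with $\tau\le d(x,y_i)\le2\tau$ and $(y_i|y_j)_x\le\lambda$ for $i\ne j$. Set $\lambda'=\lambda+10\delta$ and fix an integer $\tau\ge2(\lambda'+2)/\epsilon$. We take $D$ large compared with all these constants.

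Say that a point $a$ \emph{blocks} $y_i$ if $(y_i|a)_x>\lambda+\delta$. Each point blocks at most one $y_i$. Call a point \emph{safe} if its distance from $\cC$ is at least $30\tau$. By \eqref{eq:short}, nontrivial elements move safe points by more than $50\tau$. At most one cone point $c$ lies within $40\tau$ of $x$, and any $y_i$ not blocked by $c$ is farther from $c$ than $x$ is. So $\Omega$ contains a safe point, and if $x$ is safe then all but at most one of the $y_i$ are safe.

\smallskip\noindent\emph{Step 1: a tree of separated geodesics.}
We grow a finite rooted binary tree $\cB$ together with a map $\beta$ from its vertices to safe points of $\Omega$, starting from a single vertex. Write $\bar d(b,b')=d(\beta b,F\beta b')$. A leaf $b$ is \emph{crowded} if at least $M-2$ vertices $b'$ have $\bar d(b,b')\le10\tau$.

Suppose a leaf $b$ is not crowded, and let $x=\beta b$. By safety, at most $M-3$ points of $F\beta(\cB)$ lie within $10\tau$ of $x$. So two of the $y_i$ are safe and blocked by none of these points. Give $b$ two children that map to them. Represent each new edge by a geodesic $[x,y_i]$, and \emph{mark} the part of this geodesic at distance at least $\lambda'$ from $x$.

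The marked parts remain separated over $F$. Indeed, suppose a marked point of $[x,y_i]$ is within $2\delta$ of a translate $[a,a']$ of an older edge. Then $a$ and $a'$ are within $10\tau$ of $x$, and the marked point is within $3\delta$ of $[x,a]$ or $[x,a']$. So $a$ or $a'$ blocks $y_i$, contrary to our choice. The bound $(y_i|y_j)_x\le\lambda$ deals with the other new edge, and safety deals with nontrivial translates of the new edges. As $Z$ has finitely many orbits of vertices, the process stops. Then every leaf is crowded, and $\cB$ has $m\ge M-2$ vertices.

\smallskip\noindent\emph{Step 2: closing up.}
Call $b,b'$ \emph{linked} if $d_\cB(b,b')>2J$ and $\bar d(b,b')\le20\tau$. Take a maximal family of linked pairs whose members are all more than $2J$ apart in $\cB$, and let $n$ be the number of pairs. Balls of radius $2J$ in $\cB$ have at most $\nu$ vertices, so the $2J$--neighborhood $\mathcal N$ of the members has at most $2n\nu$ vertices. No two vertices outside $\mathcal N$ are linked.

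Since $M-2>\nu$, each leaf outside $\mathcal N$ is within $\bar d$--distance $10\tau$ of a vertex linked to it, and that vertex lies in $\mathcal N$. The leaves outside $\mathcal N$ that use a given vertex of $\mathcal N$ are not linked to each other, so there are at most $\nu$ of them. Thus $\cB$ has at most $2n\nu(1+\nu)$ leaves. Consequently
\[m\le8\nu^2n\qquad\text{and}\qquad n\ge2k+2.\]
Form a graph $W$ by adding to $\cB$ an edge for each chosen pair $b,b'$. Represent it by a geodesic of length at most $20\tau$ from $\beta b$ to some $g\beta b'$. The element $g$ moves a point of $T$ by at most $\mu+20\delta\tau$, so $g\in K$. These elements define a homomorphism $\pi_1W\to K$. By safety, all our geodesics avoid $\cC$.

\smallskip\noindent\emph{Step 3: counting cycles.}
Consider a nonzero class in $H_1(W;\FF)$, with $j\ge1$ new edges and $e$ edges of $\cB$. It contains at least $J$ edges of $\cB$ in the $J$--ball about each end of each of its new edges, so $e\ge2Jj$. It determines a geodesic cycle $w$ over $F$, in which we divide each edge of $\cB$ into its marked and unmarked parts. With $w'$ the list of marked parts,
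\[\abs{w}-\abs{w'}+\norm{w}\le e(\lambda'+2)+21\tau j\le\epsilon e\tau\le\epsilon\abs{w}.\]
The cycle is local when $D$ is large, so by Lemma~\ref{lem:taut} it is not a boundary. Now $g\mapsto\{z,gz\}$ induces a homomorphism $H_1(F;\FF)\to H_1(C_*(F))$, which takes the image of our class to the class of $w$. Hence $H_1(W;\FF)\to H_1(F;\FF)$ is injective. In particular $m\le8\nu^2\rank F$.

After at most $k$ edges are deleted from $W$, its edges still outnumber its vertices by at least $n-1-k\ge m/(16\nu^2)$. Apply Lemma~\ref{lem:graph} repeatedly, deleting an edge from each cycle found. This gives $k+1$ independent cycles of $W$, each of length at most $C(\nu)\log(1+\rank F)$. They represent elements of $K$ that are independent in $H_1(F;\FF)$. For large $D$ this contradicts Definition~\ref{def:good}(4).
\end{proof}

\begin{proposition}\label{prop:improve}
Given $\delta$, $k$ and $\epsilon'>0$, the following holds for all sufficiently large $D$. Every $(\delta,D,k)$--graph that satisfies $\Sp(\epsilon,4)$ also satisfies $\Sp(\epsilon',1)$.
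\end{proposition}

\begin{proof}
Let $P\le K$ and let $u_0\in C_1(P)$ be a boundary. Choose a boundary $u$ that minimizes
\[\Phi(u)=\Fill(u_0+u)+\epsilon'\abs{u}+\norm{u}.\]
By Lemma~\ref{lem:chains}(a) we may assume that all segments of $u$ have length at least $D$. If $u=0$, then $\Phi(0)\le\Phi(u_0)$ is the required inequality. So suppose that $u\ne0$, and represent its segments by geodesics $\gamma_1,\dots,\gamma_n$, where $n\le\abs{u}/D$. We will contradict Lemma~\ref{lem:notree}. Fix an integer $Q>100\delta+10/\epsilon'$.

First, $\gamma_i$ and $h\gamma_j$ do not $10Q$--overlap when $h\in P$ and $(h,j)\ne(1,i)$. Otherwise, choose a subsegment $[a,a']$ of $\gamma_i$ of length $Q$, at distance more than $2Q$ from $\cC$, whose ends are within $2\delta$ of points $b,b'\in h\gamma_j$. If $i=j$, then $[a,a']$ and $h^{-1}[b,b']$ are disjoint by \eqref{eq:short}. So we may subdivide $u$ at these four points and replace $\{a,a'\}+\{b,b'\}$ by $\{a,b\}+\{a',b'\}$. This uses at most six triangles, adds at most four segments, and saves length at least $Q-4\delta$. It therefore decreases $\Phi$, which is impossible.

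An \emph{encounter} consists of positions $a\in\gamma_i$ and $b\in\gamma_j$ and an element $h\in P$, with $(h,j)\ne(1,i)$ and $d(a,hb)\le2\delta$. Take a maximal family of encounters, say $m$ of them, such that any two of the $2m$ positions that lie on the same $\gamma_i$ are at least $100Q$ apart. Call these positions special. For each $i$ and each cone point within $100Q$ of $\gamma_i$, call one nearest point of $\gamma_i$ special as well. There are at most $2m+3\abs{u}/D$ special points.

Remove from each $\gamma_i$ the open $200Q$--neighborhoods of its special points. What is left is a separated list $w'$. For, by maximality, an encounter within $w'$ has both positions on one $\gamma_i$ and less than $100Q$ apart, and \eqref{eq:short} then puts them within $60Q$ of a cone point. Let $w$ be the corresponding subdivision of $u$. Lemma~\ref{lem:surface}(a), $\Sp(\epsilon,4)$ and $C_1\epsilon\le1/2$ give
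\[\abs{u}=\abs{w}\le12C_1(\abs{w}-\abs{w'}+\norm{w})\le C(\delta)\,Q\,(m+\abs{u}/D).\]
So for large $D$ we have $\abs{u}\le Q'm$, where $Q'$ is an integer depending only on $\delta$ and $\epsilon'$.

Form a graph whose vertices are the $m$ encounters and whose edges are the arcs of the $\gamma_i$ between consecutive positions of these encounters. It has at most $2m$ edges, and at least $2m-n\ge1.9m$. Delete the edges longer than $10Q'$, of which there are at most $m/10$. Map each vertex $(a,b,h)$ to $p(a)\in T$. Since $P$ acts trivially on $T$, the ends of each remaining edge map to points at distance at most $R=\delta(10Q'+4\delta)$.

Color each point of $T$ by its distance from a base point modulo $10(R+1)$. Some color occurs on the $T$--geodesics of at most one tenth of the edges. Delete those edges too. At least $1.6m$ edges remain, and each component now maps to a set of diameter at most $20(R+1)$ in $T$. Let $W$ be the subgraph provided by Lemma~\ref{lem:graph} with $c=1/2$.

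Develop the universal cover of $W$ into $Z$ by fitting together $P$--translates of the arcs at the encounters, sending each vertex to the appropriate translate of its point $a$. Adjacent vertices go to points at distance between $100Q-4\delta$ and $10Q'+4\delta$. By (H1) and the absence of $10Q$--overlaps, the Gromov product at a vertex of any two of its neighbors is at most $11Q$. By (H2), the development is a quasi-isometric embedding. The universal cover of $W$ contains a boundedly subdivided $3$--regular tree, so we have contradicted Lemma~\ref{lem:notree} for some $\mu=\mu(\delta,\epsilon')$.
\end{proof}

\section{Enlarging a free factor system}\label{sec:enlarge}

In this section $G$ is any infinite hyperbolic group, with Cayley graph $X$ and conjugacy length $\ell_G$, and $G$ acts on a tree $T$ that may be a point. Let $\phi\colon F\to G$ be a homomorphism from a finitely generated free group. A free factor system $\cV$ is \define{$b$--bounded} if each $V_i$ has a basis whose image under $\phi$ moves some point $x_i\in X$ by at most $b$. Its \define{complexity} is $\sum_i(2\rank V_i-1)$. The following takes the place of the Kapovich--Weidmann theorem used in \cite{DT}.

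\begin{proposition}\label{prop:enlarge}
There is $D_0=D_0(G,T,k,b)$ such that the following holds for every $D\ge D_0$. Suppose that $\phi$ is not injective. Let $K$ be the kernel of the action of $F$ on $T$, and suppose that every element of $F\setminus K$ moves every point of $T$ by at least $D^2$. Let $\cV$ be a $b$--bounded system such that each $V_i$ lies in $K$ and maps isomorphically onto a quasiconvex subgroup of $G$. Assume one of the following:
\begin{enumerate}
\item[(a)] the elements $g\in K$ with $\ell_G(\phi g)\le D_0\log(1+\rank F)$ span a subspace of $H_1(F;\FF)$ of dimension at most $k$;
\item[(b)] $\cV$ is empty and $D\ge D_0\log(1+\rank F)$.
\end{enumerate}
Then $F$ has a $(2D+5b)$--bounded free factor system of greater complexity than $\cV$.
\end{proposition}

We keep these hypotheses until the end of the section, and begin by constructing the deformation. Write $F$ as a graph of groups with a trivial central vertex, an edge from it to each $V_i$, and a loop for each basis element of $F'$. The Bass--Serre tree $\mathcal T$ has vertex set $\cC\sqcup F$. Blow up each cone point $c$ to a Cayley tree $Y_c$ of its stabilizer, using the given bases. This produces a tree $Y$ on which $F$ acts freely and cocompactly.

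Let $\Lambda\ge D$ be an integer. Define an equivariant map $f\colon Y\to X$ as follows. On the Cayley tree of $V_i$, send $v$ to $\phi(v)x_i$ and edges to geodesics. Send each other edge to a path that begins with $\Lambda$ round trips along a geodesic of length $3$. Subdivide $Y$ so that $f$ takes edges to edges. Only finitely many free bases of subgroups lie in the $b$--ball of $G$, so the maps $f|_{Y_c}$ are quasi-isometric embeddings with constants depending only on $G$ and $b$.

Consider an equivariant family of sets $X_y\subset X$, indexed by the vertices of $Y$, such that for some integer $t\ge1$
\[B(f(y),t)\subset X_y\subset B(f(y),t+1)\qquad\text{for all }y.\]
Its \define{thickening} is the following graph $Z$. The vertices are the classes $[x,y]$ of pairs with $x\in X_y$, where $(x,y)\sim(x,y')$ if $x\in X_{y''}$ for all $y''$ on the geodesic from $y$ to $y'$. We join $[x,y]$ to $[x',y]$ when $x,x'\in X_y$ are adjacent. The map $q\colon Z\to X$, $[x,y]\mapsto x$, is $1$--Lipschitz. Put $Z_y=\{[x,y]:x\in X_y\}$. Two properties will be used repeatedly.
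\begin{itemize}
\item[(Z1)] If $z,z'\in Z_y$, then $d(z,z')\le d(qz,qz')+C$, where $C=C(G)$. Indeed, after $qz$ and $qz'$ are moved a bounded distance towards $f(y)$, a geodesic between them stays in $X_y$.
\item[(Z2)] For each $z$ the set $\{y:z\in Z_y\}$ is a subtree, and the subtrees of adjacent vertices meet. So $Z_y$ meets every path from $Z_{y'}$ to $Z_{y''}$ whenever $y$ lies between $y'$ and $y''$.
\end{itemize}

\begin{lemma}\label{lem:hyp}
Every thickening is hyperbolic, with a constant depending only on $G$.
\end{lemma}

\begin{proof}
Here ``bounded'' and $C$ refer to constants depending only on $G$. Let $X$ be $\delta_X$--hyperbolic. For $a,a'\in Z_y$, consider the points $m$ of a geodesic $[qa,qa']$ at distance more than $2\delta_X$ from both ends. They satisfy $d(m,f(y))\le t$. Let $\eta(a,a')$ be the sequence formed by $a$, the points $[m,y]$, and $a'$. Its steps are bounded. We claim that it stays a bounded distance from any path $\gamma$ from $a$ to $a'$ made of at most four geodesics.

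Fix $o=[m,y]$, and let $U$ be the component containing $y$ of $\{y':d(m,f(y'))\le t\}$. Then $o\in Z_{y'}$ for every $y'\in U$. Let $a=z_0,\dots,z_n=a'$ be the successive vertices of $\gamma$ that lie in $\bigcup_{y'\in U}Z_{y'}$. By (Z1), $d(qz_i,m)\ge d(z_i,o)-C$.

If $z_i$ and $z_{i+1}$ are not consecutive on $\gamma$, then by (Z2) they both lie in $Z_{y'}$ for some $y'\in U$ that has a neighbor outside $U$. Thus $d(m,f(y'))=t$, and every $x\in X_{y'}$ satisfies $(x|f(y'))_m\ge\frac12(d(x,m)-1)$. Whether or not they are consecutive, we conclude that
\[(qz_i|qz_{i+1})_m\ge\tfrac12\min\{d(z_i,o),d(z_{i+1},o)\}-C.\]
Since $(qa|qa')_m=0$, fact (H3) gives $1\le C\sum_{z\in\gamma}e^{-\alpha d(z,o)/2}$. A geodesic has at most $2j+1$ vertices within $j$ of $o$, so this bounds $d(o,\gamma)$ and proves the claim.

Now let $z$ lie on a side $[z',z'']$ of a geodesic triangle, and let $\sigma$ be the union of the other two sides. Applying (Z2) to a median in $Y$, we find $y$ such that $Z_y$ contains points $a'\in[z',z]$, $a''\in[z,z'']$ and $e\in\sigma$. By the claim, $\eta(a',a'')$ follows $[a',a'']$ from one end to the other, so it contains a point $a\in Z_y$ at bounded distance from $z$.

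By the claim again, $\eta(a,e)$ stays near $[z,z']\cup\sigma$ and also near $[z,z'']\cup\sigma$. So each of its points is near $\sigma$ or near both $[z,z']$ and $[z,z'']$, and in the second case it is near $z$. The sequence starts near $z$, ends on $\sigma$, and has bounded steps. Hence $d(z,\sigma)$ is bounded.
\end{proof}

The sets $A_c=\{[f(y),y]:y\in Y_c\}$ are uniformly quasiconvex in $Z$, since $f|_{Y_c}$ factors through $Z$ by $1$--Lipschitz maps. Let $\hat Z$ be obtained from $Z$ by adding each $c\in\cC$ as a vertex joined to all of $A_c$. Coning off uniformly quasiconvex sets in a hyperbolic graph gives a hyperbolic graph, with a constant depending only on the two given constants \cite[Proposition 2.6]{KR}. So $\hat Z$ is $\hat\delta$--hyperbolic for some $\hat\delta=\hat\delta(G,b)$.

\begin{lemma}\label{lem:deform}
There is $\delta=\delta(G,T,b)$ such that, for any $D_1$, the following holds once $D_0$ is large enough in terms of $G,T,k,b,D_1$. Some $\hat Z$ is a $(\delta,D_1,k)$--graph, satisfies $\Sp(\epsilon(\delta),4)$, and has systole less than $D$.
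\end{lemma}

\begin{proof}
\emph{Step 1: the choice of $\delta$.} Composing $q$ with an orbit map $G\to T$ gives an equivariant Lipschitz map $Z\to T$. Since $V_i\le K$, it is uniformly bounded on each $A_c$ and extends equivariantly to $\hat Z$, with Lipschitz constant depending only on $G,T,b$.

Next let $v\ne1$ fix $c$. There is an exponent $j=j(G,b)$ such that $v^j$ moves every point of $A_c$ far enough that, by quasiconvexity, $d_Z(x,v^jx)\ge d_Z(x,A_c)$ for all $x\in Z$. Put $M=4j\hat\delta+2$ and suppose that the systole of $\hat Z$ exceeds $2M$. If $(z|vz)_c\ge M$ in $\hat Z$, then $v$ moves the point $x\in[c,z]$ at distance $M$ from $c$ by at most $4\hat\delta$. A geodesic $[x,vx]$ avoids $\cC$, so $M-1\le d_Z(x,v^jx)\le4j\hat\delta$, which is false. So $(z|vz)_c<M$.

Choose $\delta$ larger than $\hat\delta$, $2M$ and the Lipschitz constant above. If $\hat Z$ is a coned graph of sufficiently large systole, then (1)--(3) of Definition~\ref{def:good} hold.

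\smallskip\noindent\emph{Step 2: small steps.} Let $\hat Z_0$ be $\mathcal T$ with each edge divided into $\Lambda$ edges. Its systole is at least $\Lambda$. It also satisfies $\Sp(1/\Lambda,2)$. To see this, move the ends of the segments of a boundary $u$ equivariantly to nearest vertices of $\mathcal T$, at the cost given by \eqref{eq:prism}. Then subdivide into edges of $\mathcal T$, using at most $\abs{u}/\Lambda$ triangles. The resulting sum of edges is zero, because the map sending a segment to its edge path in the tree kills boundaries.

Let $Z_1$ be the thickening with $X_y=B(f(y),1)$. Obtain $Z_{i+1}$ from $Z_i$ by adding one $F$--orbit of pairs $(x,y)$ with $d(x,f(y))=t+1$, increasing $t$ when none are left. Each value of $t$ takes finitely many steps. We claim that there is $C_2=C_2(G)\ge4$ such that, if $\hat Z_i$ is a coned graph of systole at least $D$, then $\hat Z_{i+1}$ is a coned graph with an equivariant $C_2$--Lipschitz map to $\hat Z_i$ that fixes $\cC$.

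For $i=0$, let $\theta\colon Y\to\hat Z_0$ collapse each $Y_c$ and advance by one edge at the end of each round trip. The subtree of a vertex of $Z_1$ has $f$--image of diameter at most $2$. So it is finite and its $\theta$--image has diameter at most $2$. Thus $F$ acts freely on the vertices of $Z_1$. Choosing representatives equivariantly, $[x,y]\mapsto\theta(y)$ is the required map.

For $i\ge1$, send each old pair to its class in $Z_i$. Send each new pair $(x,y)$ equivariantly to $[x_0,y]$, where $x_0$ is two steps from $x$ towards $f(y)$. Then $[x_0,y]\in Z_{y'}$ for every neighbor $y'$ of $y$. By (Z1), pairs that differ by one step in one coordinate have images at bounded distance.

Suppose a class of $Z_{i+1}$ contains two new pairs, and choose two with only old pairs between them. They differ by an element $g\ne1$ that moves a point of $Z_i$ a bounded distance. As $g$ fixes a point of $X$, we have $\phi(g)=1$, so $g$ is not elliptic. This contradicts the bound on the systole. Each class therefore contains at most one new pair, has trivial stabilizer, and has bounded image. Choosing representatives equivariantly proves the claim.

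\smallskip\noindent\emph{Step 3: induction.} Increase $D_1$ so that it exceeds $2M$ and Proposition~\ref{prop:improve} applies with $\epsilon'=\epsilon/C_2$. Take $D_0>C_2\max\{D_1,1/\epsilon\}$. Suppose that $\hat Z_i$ has systole at least $D$ and satisfies $\Sp(\epsilon',2)$, as $\hat Z_0$ does. By Step 2 and Lemma~\ref{lem:chains}(b), $\hat Z_{i+1}$ has systole at least $D/C_2$ and satisfies $\Sp(\epsilon,4)$.

It is a $(\delta,D_1,k)$--graph. Only condition (4) remains to be checked. In case (a) it holds because $q$ is $1$--Lipschitz. In case (b) it holds because the systole exceeds $D_1\log(1+\rank F)$. By Proposition~\ref{prop:improve}, $\hat Z_{i+1}$ satisfies $\Sp(\epsilon',2)$, and we continue unless its systole is less than $D$. This must eventually happen, since a nontrivial element of $\ker\phi$ fixes $[f(y),y]$ once $t$ is large.
\end{proof}

To finish we use a theorem of Dicks and Dunwoody \cite[Corollary 5.6]{DD}: if a coset of a projective submodule of an $\FF F$--module is $F$--invariant, then it is the vertex set of an $F$--tree with finite edge stabilizers.

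\begin{proof}[Proof of Proposition~\ref{prop:enlarge}]
Take $\hat Z$ from Lemma~\ref{lem:deform}, with $D_1$ large in terms of $\delta$, and let $\sigma\in[D_1,D)$ be its systole. Choose a geodesic $\gamma=[z,z']$ of length $\sigma$ joining two cone points, if there is one. Otherwise choose $\gamma=[z,z']$ of length $\sigma$ with $z'=gz$ and $g$ not elliptic. In the first case the interior of $\gamma$ avoids $\cC$. In the second case all of $\gamma$ does, since a cone point $c\in\gamma$ would have $0<d(c,gc)\le\sigma$.

\smallskip\noindent\emph{Step 1: most of $\gamma$ is separated.} Remove from $\gamma$ the open $40\delta$--neighborhoods of its ends and of a nearest point to each cone point within $20\delta$ of $\gamma$. There are at most two such cone points. We claim that what remains is separated over $F$.

If not, there are remaining points $a,a'$, in this order along $\gamma$, and $h\ne1$ with $d(ha,a')\le2\delta$. Let $s=d(a,a')$. Then $h$ moves both $a$ and $a'$ by at most $s+2\delta<\sigma$. So it fixes a cone point $c$ within $s/2+2\delta$ of both, and therefore $s\ge36\delta$.

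If $z$ and $z'$ are cone points, then $d(z,c)<\sigma$ and $d(z',c)<\sigma$, giving $z=c=z'$, a contradiction. Otherwise $gh^{-1}$ moves $ha$ by at most $\sigma-s+2\delta<\sigma$. As $g$ is not elliptic, $gh^{-1}$ is nontrivial and fixes a cone point $c'\ne c$, which lies within $(\sigma-s)/2+2\delta$ of $ha$. Then $d(c,c')\le\sigma/2+4\delta<\sigma$, again a contradiction.

It follows that, for any $P\le F$ and any nonempty finite set $I$ of elements in distinct cosets of $P\backslash F$,
\begin{equation}\label{eq:nonzero}
\sum_{h\in I}h\{z,z'\}\text{ is not a boundary in }C_1(P).
\end{equation}
Otherwise the subdivided geodesics $h\gamma$ would form a geodesic cycle that is a boundary. It would be $\epsilon$--taut because $D_1$ is large, and local because $2\delta D<D^2$. This contradicts Lemma~\ref{lem:taut}.

\smallskip\noindent\emph{Step 2: a direct summand.} Let $R=\FF F$. Let $\cC^+$ be the union of $\cC$ and one free orbit of vertices, chosen so that $z,z'\in\cC^+$. Let $\omega$ be the kernel of the augmentation $\FF\cC^+\to\FF$. It is isomorphic to the module of $1$--chains of $\mathcal T$, so it is a free left $R$--module of finite rank. Let $\zeta_1,\dots,\zeta_n\in R$ be the coordinates of $\zeta=z+z'\in\omega$. We claim that $\sum_i\zeta_iR=R$.

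Suppose instead that the right module $R/\sum_i\zeta_iR$ is nonzero, and let $e$ be the image of $1$. We imitate the proof of Marshall Hall's theorem. Let $E$ be the span of the vectors $eh$, where $h$ ranges over a ball in $F$ containing the supports of the $\zeta_i$. Each basis element $x$ of $F$ gives an injective linear map $E\cap Ex^{-1}\to E$, which we extend to an automorphism of $E$. This makes $E$ a finite right $R$--module in which $e\ne0$ and $e\zeta_i=0$ for all $i$.

Let $P$ be the kernel of this action, and let $\lambda$ be a linear functional on $E$ with $\lambda(e)=1$. The map $v\mapsto\sum_{h\in F/P}\lambda(vh^{-1})h$ is a homomorphism $E\to\FF[F/P]$ of right modules. The image $\xi$ of $e$ is nonzero and satisfies $\xi\zeta_i=0$ for all $i$. So if $I$ is a set of representatives for the support of $\xi$, then $\sum_{h\in I}h\zeta$ vanishes in the $P$--coinvariants of $\omega$. But $x+y\mapsto\{x,y\}$ defines a module map $\omega\to C_1/\partial C_2$, so this contradicts \eqref{eq:nonzero}. The claim follows. Hence some $R$--linear map $\omega\to R$ sends $\zeta$ to $1$, and $\omega/R\zeta$ is projective.

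\smallskip\noindent\emph{Step 3: the new system.} Let $\cC'$ be the quotient of the $F$--set $\cC^+$ obtained by identifying $hz$ with $hz'$ for all $h\in F$. The kernel of the augmentation of $\FF\cC'$ is $\omega/R\zeta$. Apply the Dicks--Dunwoody theorem to the elements of augmentation $1$. It shows that $\cC'$ lies in the vertex set of an $F$--tree with trivial edge stabilizers. So the nontrivial stabilizers of suitable orbit representatives of $\cC'$ form a free factor system. Up to conjugacy, it is obtained from $\cV$ in one of three ways.

If $z$ is not a cone point, we add the factor $\langle g\rangle$, and $\ell_G(\phi g)\le D$. Otherwise, applying $q$ to the interior of $\gamma$, we can write $z=hV_i$ and $z'=h'V_j$ with $d(\phi(h)x_i,\phi(h')x_j)\le D+2b$. If $i\ne j$, then $V_i$ and $V_j$ are replaced by $hV_ih^{-1}*h'V_jh'^{-1}$. If $i=j$, then $V_i$ is replaced by $\langle hV_ih^{-1},h'h^{-1}\rangle$, which has rank $\rank V_i+1$ because $hV_ih^{-1}$ is a proper free factor of it. In these two cases the image of the evident basis moves $\phi(h)x_i$ by at most $2D+5b$. In all three cases the complexity increases.
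\end{proof}

\section{Proof of the main result}\label{sec:proof}

We return to the sequence $1\to H\to G\to\Gamma\to1$ of Theorem~\ref{th:main}. By \cite[Lemma 3.1]{DT}, the kernel $H$ is a nonabelian free group or a closed hyperbolic surface group. So its subgroups of infinite index are free, and its proper subgroups of finite index have rank greater than $\rank(H)$. Changing the generating set of $\Gamma$ only changes $N$, so we may assume that $G\to\Gamma$ does not increase conjugacy length.

\begin{proof}[Proof of Theorem~\ref{th:tuples}]
We will use Nielsen's theorem that a noninjective homomorphism from a finitely generated free group onto a free group kills an element of some basis \cite[Proposition I.2.12]{LS}. This settles the case $\Delta=1$, so let $r=\rank(\Delta)\ge1$. In case (i), let $T$ be a tree on which $\Gamma$ acts properly and cocompactly. In case (ii), let $T$ be a point.

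First, $\Delta$ is free when $N$ is large. In case (i) its nontrivial elements move all points of $T$ by an amount that tends to infinity with $N$, so it acts freely. In case (ii), suppose that an epimorphism $F_r\to\Delta$ is not injective. Apply Proposition~\ref{prop:enlarge}(b) with $\Gamma$ in place of $G$, with $k=b=0$, and with $D=2D_0\log(1+r)$. It gives an element of a basis of $F_r$ whose image has conjugacy length at most $4D_0\log(1+r)$. If $N>4D_0$, this image is trivial, contradicting $\rank(\Delta)=r$.

Now let $\phi\colon F\to G$ be the homomorphism defined by $L$, where $F$ has rank $m\le r+k$, and assume that it is not injective. Let $K_0$ be the kernel of $F\to\Delta$. Since $\Delta$ is free, the image of $K_0$ in $H_1(F;\FF)$ has dimension $m-r\le k$. In particular, a free factor system contained in $K_0$ has total rank at most $m-r$ and complexity at most $2k$.

Put $b_0=0$, and for $0\le j\le2k$ define
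\[d_j=D_0(G,T,k,b_j),\qquad b_{j+1}=2d_j+5b_j.\]
These numbers do not depend on $\Delta$. Since $\log(1+m)\le(k+1)\log(1+r)$, we can choose $N$, independently of $\Delta$, so that $\girth(\Delta)>b_{2k+1}$ and so that for all $j$:
\begin{itemize}
\item in case (i), nontrivial elements of $\Delta$ move every point of $T$ by at least $d_j^2$;
\item in case (ii), $\girth(\Delta)>d_j\log(1+m)$.
\end{itemize}
In case (i) the kernel $K$ of the action of $F$ on $T$ is $K_0$. In case (ii) we have $K=F$, and every $g$ with $\ell_G(\phi g)\le d_j\log(1+m)$ lies in $K_0$. In both cases, the hypothesis on $T$ and hypothesis (a) of Proposition~\ref{prop:enlarge} hold with $b=b_j$ and $D=d_j$. Moreover, every $b_j$--bounded system with $j\le2k+1$ lies in $K_0$.

Start with the empty system and apply Proposition~\ref{prop:enlarge} for as long as possible. After $j$ steps we have a $b_j$--bounded system of complexity at least $j$. So the process stops with $j\le2k$, at a system in which some factor $V\le K_0$ does not map isomorphically onto a quasiconvex subgroup of $G$. Here $\rank V\le m-r$ and $\phi(V)\le H$.

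Any basis of $V$ extends to a basis of $F$, whose image is Nielsen equivalent to $L$. If $\phi(V)$ has finite index in $H$, we are done. Otherwise $\phi(V)$ is free, and it is quasiconvex by the Scott--Swarup property. Then $\phi|_V$ is not injective, so it kills an element of some basis of $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $N$ from the preceding proof with $k=\rank(H)$. We may assume that $\Delta\ne1$, so that $\Delta$ is an infinite free group. Let $L$ be a generating tuple of $G_\Delta$ of least length $m$; then $m\le\rank(\Delta)+\rank(H)$. The group $G_\Delta$ is not free, since $H$ is a nontrivial finitely generated normal subgroup of infinite index. No tuple Nielsen equivalent to $L$ has a trivial entry, since $m$ is least.

By Theorem~\ref{th:tuples}, $L$ is therefore Nielsen equivalent to a tuple in which at most $m-\rank(\Delta)\le\rank(H)$ entries generate a finite index subgroup of $H$. Proper finite index subgroups need more generators than this. So these entries generate $H$, there are exactly $\rank(H)$ of them, and $m=\rank(H)+\rank(\Delta)$.
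\end{proof}

\begin{thebibliography}{KW2}

\bibitem[Arz]{Arz} G.~N. Arzhantseva, \emph{A dichotomy for finitely generated subgroups of word hyperbolic groups}, Contemp. Math. 394 (2006), 1--10.

\bibitem[AD]{AD} G.~Avramidi and T.~Delzant, \emph{Group rings and hyperbolic geometry}, arXiv:2309.16791.

\bibitem[BS]{BS} I.~Biringer and J.~Souto, \emph{Ranks of mapping tori via the curve complex}, J. Reine Angew. Math. 748 (2019), 153--172.

\bibitem[BH]{BH} M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[DD]{DD} W.~Dicks and M.~J. Dunwoody, \emph{Retracts of vertex sets of trees and the almost stability theorem}, J. Group Theory 10 (2007), 703--721; arXiv:math/0510151.

\bibitem[DT]{DT} S.~Dowdall and S.~J. Taylor, \emph{Rank and Nielsen equivalence in hyperbolic extensions}, arXiv:1706.02368.

\bibitem[GJ]{GJ} A.~Garrido and A.~Jaikin-Zapirain, \emph{Free factors and profinite completions}, arXiv:2207.00912.

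\bibitem[Gro]{Gro} M.~Gromov, \emph{Hyperbolic groups}, in Essays in group theory, MSRI Publ. 8, Springer, 1987, 75--263.

\bibitem[KR]{KR} I.~Kapovich and K.~Rafi, \emph{On hyperbolicity of free splitting and free factor complexes}, Groups Geom. Dyn. 8 (2014), 391--414.

\bibitem[KW1]{KW1} I.~Kapovich and R.~Weidmann, \emph{Nielsen methods and groups acting on hyperbolic spaces}, Geom. Dedicata 98 (2003), 95--121.

\bibitem[KW2]{KW2} I.~Kapovich and R.~Weidmann, \emph{Freely indecomposable groups acting on hyperbolic spaces}, Internat. J. Algebra Comput. 14 (2004), 115--171.

\bibitem[LS]{LS} R.~C. Lyndon and P.~E. Schupp, \emph{Combinatorial group theory}, Springer, 1977.

\bibitem[Ol1]{Ol1} A.~Yu. Olshanskii, \emph{Homomorphism diagrams of surface groups}, Siberian Math. J. 30 (1989), 961--979.

\bibitem[Ol2]{Ol2} A.~Yu. Olshanskii, \emph{On residualing homomorphisms and $G$--subgroups of hyperbolic groups}, Internat. J. Algebra Comput. 3 (1993), 365--409.

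\bibitem[Sou]{Sou} J.~Souto, \emph{The rank of the fundamental group of certain hyperbolic $3$--manifolds fibering over the circle}, Geom. Topol. Monogr. 14 (2008), 505--518.

\end{thebibliography}

\end{document}
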